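\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\mathop{\rm im}\nolimits}
\newcommand{\Imag}{\mathop{\rm Im}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
}

\begin{document}
\par\noindent{\LARGE\bf
Point symmetries of multi-layer quasi-geostrophic\\
problem via its characteristics
\par}

\vspace{6mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We give a short self-contained derivation of the maximal Lie invariance algebra,
the point-symmetry pseudogroup and the equivalence groupoid
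of the quasi-geostrophic model with any number of layers,
which were recently studied by Koval, Bihlo and Popovych.
The principal symbol of each equation of the model is a product of linear factors.
This forces any point transformation between two such models
to be conformal in the horizontal variables and to permute the material derivatives of the layers.
One comparison of potential vorticities then completes the computation.
Neither the infinitesimal invariance criterion nor megaideals are needed.
The argument confirms the known Lie invariance algebra.
It also shows that the reversal of the order of layers has to be added
to the known description of the groupoid and,
for mirror-symmetric stratifications, to that of the pseudogroup.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Group analysis of a fluid model starts with a complete list of its point symmetries.
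Most of them can be guessed on physical grounds,
and the real work lies in proving that there are no others.
For continuous symmetries, this work is usually left to a computer,
which is not an option when the number of equations is itself a parameter.

The first member of the family of layered quasi-geostrophic models
is the barotropic vorticity equation.
Bihlo and Popovych~\cite{bihl2011b} found its point symmetry group in two ways,
from megaideals of its Lie invariance algebra
and from the admissible transformations of classes of generalized vorticity equations,
which were computed by the direct method in~\cite{popo2012a}.
The same authors applied megaideals to two layers of equal depth~\cite{bihl2011a}.
Lie symmetries of several other two- and three-layer models were listed by Jamal~\cite{jama2017a}.

An arbitrary number of layers was treated by Koval, Bihlo and Popovych~\cite{kova2026a}.
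Their central result, on which their classification of reductions rests,
describes the symmetries of the model at three levels:
the Lie invariance algebra, the point-symmetry pseudogroup and the equivalence groupoid
\cite[Theorems~8, 12 and~14]{kova2026a}.
Their proof, which is the only earlier one known to us, has three stages.
First, the determining equations for Lie symmetries are derived and solved
in three nested classes of systems.
Next, a collection of megaideals of the resulting algebra is constructed
and used to constrain finite transformations.
Finally, the remaining constraints are found by the direct method.

Our aim is to replace these stages by one short argument that runs in the opposite direction.
We find the finite transformations first and read the algebra off from them.
The third-order part of the $i$th equation is, up to a constant multiplier,
the product of three first-order operators,
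the two Wirtinger derivatives and the material derivative of the $i$th layer.
A point transformation can only permute the directions of these operators.
This is a condition on first derivatives alone,
and it determines the transformation up to functions of time.

The invariance of characteristics is classical, see, e.g., the review~\cite{vita2014a},
and we prove the version that we need.
It is also a well-known idea to restrict point transformations a priori
by looking at highest derivatives~\cite{king1998a};
a recent proof of projectability that involves a comparison of symbols is given in~\cite{sing2026a}.
The use of complex horizontal coordinates is taken from~\cite{kova2026a},
and single-layer counterparts of the form~\eqref{eq:Form} below
appear in~\cite{bihl2011b,popo2012a}.
No result of these papers is used in our proofs.

For the physical values of the parameters,
we obtain \cite[Theorem~8]{kova2026a} exactly as stated.
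The same holds for \cite[Theorem~12]{kova2026a} unless the stratification is mirror-symmetric.
In that case the reversal of the order of layers is one more symmetry,
as was known for two layers~\cite{bihl2011a}.
This reversal is also missing from \cite[Theorem~14]{kova2026a}.
We prove both theorems in the corrected form
and determine precisely when the positivity of the parameters can be dropped.

Section~\ref{sec:Model} introduces the model and fixes the terminology.
The proof proper is contained in Section~\ref{sec:Groupoid}, where we compute the equivalence groupoid.
The pseudogroup and the algebra are deduced from it in Section~\ref{sec:Symmetries},
and Section~\ref{sec:Conclusion} comments on the scope of the argument.

\section{Multi-layer model}\label{sec:Model}

\subsection{Equations and coupling matrix}

Let $m\geqslant2$, and let $\psi=(\psi^1,\dots,\psi^m)^{\mathsf T}$ be the tuple
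of stream functions of the layers, which depend on $(t,x,y)$.
We write the model as
\begin{gather}\label{eq:Model}
\begin{split}
\mathcal M_\theta\colon\quad
&V^iq^i=0,\quad i=1,\dots,m,\\
&V^i:=\D_t-\psi^i_y\D_x+\psi^i_x\D_y,\quad
q:=\triangle\psi+\mathsf F\psi+\beta y\one.
\end{split}
\end{gather}
Thus, the material derivative~$V^i$ of the $i$th layer annihilates its potential vorticity~$q^i$.
Here $\D_t$, $\D_x$ and~$\D_y$ are the total derivatives, $\triangle:=\D_x^2+\D_y^2$,
$\one:=(1,\dots,1)^{\mathsf T}$, and $\theta:=(\mathsf F,\beta)$ is the tuple of real constant parameters.
The vertical coupling matrix $\mathsf F=(f_{ij})$ is tridiagonal and has zero row sums.
We assume that $\beta$, $f_{i,i+1}$ and $f_{i+1,i}$, $i=1,\dots,m-1$, are nonzero.
In the physical case, all these constants are positive.

\begin{notation}
The indices $i$ and~$j$ take values from $1$ to~$m$, and all sums are written explicitly.
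Tildes mark objects related to the target system.
We set $z:=x+\ii y$, $\p_z:=\frac12(\p_x-\ii\p_y)$ and $\p_{\bar z}:=\frac12(\p_x+\ii\p_y)$,
and similarly for total derivatives. Then
\[
\triangle=4\D_z\D_{\bar z},\quad V^it=1,\quad V^iz=2\ii\psi^i_{\bar z}.
\]
\end{notation}

Solving the system $\mathsf Fv=0$ row by row, we get $\ker\mathsf F=\langle\one\rangle$.
Put $w_1:=1$ and $w_{i+1}:=w_if_{i,i+1}/f_{i+1,i}$, $i<m$.
Then $w_if_{ij}=w_jf_{ji}$, and hence $\sum_iw_if_{ij}=0$.
Since the rank of~$\mathsf F$ is $m-1$, its image is the hyperplane $\sum_iw_iv^i=0$.
Therefore, the condition
\begin{gather}\label{eq:Nondeg}
\one\notin\im\mathsf F,\quad\mbox{i.e.,}\quad w_1+\dots+w_m\ne0,
\end{gather}
always holds in the physical case.
We denote by~$\mathcal M$ the class of all systems~\eqref{eq:Model} satisfying~\eqref{eq:Nondeg}.
The other systems are considered in Remark~\ref{rem:Degenerate}.

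\subsection{Point transformations}

A point transformation is a smooth local diffeomorphism
\[
\Phi\colon\quad(\tilde t,\tilde x,\tilde y,\tilde\psi)=(T,X,Y,\Psi)(t,x,y,\psi).
\]
As usual, its form is described locally, in a neighborhood of an arbitrary point of its domain.
The prolongation of~$\Phi$ is defined at the jets where the total Jacobian matrix
\[
\mathsf J:=\frac{\D(T,X,Y)}{\D(t,x,y)}
\]
is invertible. Over each point of the domain, such jets form a nonempty open set.
We say that $\Phi$ \emph{maps $\mathcal M_\theta$ to~$\mathcal M_{\tilde\theta}$}
if its prolongation sends third-order jets satisfying~$\mathcal M_\theta$
to those satisfying~$\mathcal M_{\tilde\theta}$.%
\footnote{%
This is the same as sending local solutions to local solutions.
Indeed, the jets with $\psi^1_y\cdots\psi^m_y\ne0$ are dense among those satisfying~\eqref{eq:Model}.
Near such a jet, the system can be solved for~$\psi_{xxx}$,
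and so this jet belongs to a local solution by the Cauchy--Kovalevskaya theorem,
cf.\ \cite[Section~2.6]{olve1993A}.}
The triples $(\theta,\Phi,\tilde\theta)$ with this property
constitute the \emph{equivalence groupoid} of the class~$\mathcal M$.

We will use two elementary facts.
First, the system~\eqref{eq:Model} can be solved for~$\psi_{txx}$, and hence
\emph{any second-order jet extends to a third-order jet satisfying this system}.
Second, the reflection
\[
\mathcal I\colon\quad(t,x,y,\psi)\mapsto(t,x,-y,-\psi)
\]
preserves each~$V^i$ and changes the sign of~$q$.
It is thus a symmetry of every system~\eqref{eq:Model}.

\section{Characteristics and equivalence groupoid}\label{sec:Groupoid}

At a fixed first-order jet, we regard $V^i$ as the constant vector
$\p_t-\psi^i_y\p_x+\psi^i_x\p_y$ in~$\mathbb R^3$.
The lines in~$\mathbb C^3$ spanned by the vectors $\p_z$, $\p_{\bar z}$, $V^1$, \dots, $V^m$
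will be called the \emph{characteristic directions} at this jet.
The first two of them are nonreal, and the others are real.

\begin{lemma}\label{lem:Char}
Let $\Phi$ map $\mathcal M_\theta$ to~$\mathcal M_{\tilde\theta}$.
At any first-order jet where $\mathsf J$ is invertible and $V^1$, \dots, $V^m$ are pairwise distinct,
the matrix~$\mathsf J$ maps the characteristic directions bijectively onto those at the image jet.
\end{lemma}

\begin{proof}
Denote $\mathbf x:=(t,x,y)$ and $\mathbf X:=(T,X,Y)$.
A function~$\psi$ and its image~$\tilde\psi$ are related by the identity
$\tilde\psi\big(\mathbf X(\mathbf x,\psi(\mathbf x))\big)=\Psi(\mathbf x,\psi(\mathbf x))$.
Differentiating it three times along a constant vector $u\in\mathbb R^3$, we obtain
\begin{gather}\label{eq:ChainRule}
\tilde\psi'''(\mathsf Ju,\mathsf Ju,\mathsf Ju)=\mathsf A\psi'''(u,u,u)+\cdots,\quad
\mathsf A:=\Psi_\psi-\tilde\psi'\mathbf X_\psi,
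\end{gather}
where primes denote differentials.
The omitted terms, as well as the second-order jet of~$\tilde\psi$,
depend only on the second-order jet of~$\psi$.
The matrix~$\mathsf A$ is invertible.
Indeed, if $\mathsf Av=0$, then the vector ${\rm d}\Phi(0,v)=(\mathbf X_\psi v,\Psi_\psi v)$
is tangent to the graph of~$\tilde\psi$.
Hence $(0,v)$ is tangent to the graph of~$\psi$, which means that $v=0$.

Extend the given jet, based at a point~$\mathbf x_0$,
to a third-order jet satisfying~$\mathcal M_\theta$,
and add to it a tuple~$p$ of cubic forms in $\mathbf x-\mathbf x_0$.
The new jet satisfies~$\mathcal M_\theta$ if and only if $V^i\triangle p^i=0$ for all~$i$.
By~\eqref{eq:ChainRule}, the image jet changes by the tuple of cubic forms
$\tilde p:=\mathsf Ap\circ\mathsf J^{-1}$. Therefore,
\begin{gather}\label{eq:Symbol}
V^i\triangle p^i=0\ \ \mbox{for all } i
\quad\Longrightarrow\quad
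\tilde V^j\tilde\triangle\tilde p^j=0\ \ \mbox{for all } j.
\end{gather}
By linearity, this implication also holds for complex-valued~$p$.

For any complex linear form~$\ell$, we have
\[
V^i\triangle\ell^3=24\,\ell(\p_z)\,\ell(\p_{\bar z})\,\ell(V^i).
\]
Suppose that $\ell$ vanishes on a characteristic direction~$L$.
Then, for a suitable vector~$e_i$ of the standard basis of~$\mathbb R^m$,
the tuple $p=\ell^3e_i$ satisfies the premise of~\eqref{eq:Symbol}.
Since $\tilde p=(\ell\circ\mathsf J^{-1})^3\mathsf Ae_i$ and $\mathsf Ae_i\ne0$,
the form $\ell\circ\mathsf J^{-1}$ vanishes on some characteristic direction at the image jet.
In other words, the annihilator of~$\mathsf JL$ is covered by the annihilators of these directions.
A complex plane is not a finite union of lines,
and so $\mathsf JL$ is one of these directions.
Thus, $\mathsf J$ injects a set of $m+2$ directions into a set of at most $m+2$ directions,
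and this injection is a bijection.
\end{proof}

Lemma~\ref{lem:Char} already fixes the dependence of~$\Phi$ on all the variables except~$t$.

\begin{lemma}\label{lem:Form}
If $\Phi$ maps $\mathcal M_\theta$ to~$\mathcal M_{\tilde\theta}$,
then either $\Phi$ or $\mathcal I\circ\Phi$ has the form
\begin{gather}\label{eq:Form}
\tilde t=T,\quad
\tilde z=\gamma z+\delta,\quad
\tilde\psi^i=\frac{|\gamma|^2}{T_t}
\left(\psi^{\sigma(i)}+\frac\omega2|z|^2+\Imag\frac{\delta_t\bar z}\gamma\right)+g^i,
\end{gather}
where $\sigma$ is a permutation of $\{1,\dots,m\}$,
$T$ and~$g^i$ are real-valued functions of~$t$,
$\gamma$ and~$\delta$ are complex-valued functions of~$t$, $T_t\gamma\ne0$,
and the function $\omega:=-\ii\gamma_t/\gamma$ is real-valued.
Moreover, for any transformation of the form~\eqref{eq:Form},
\begin{gather}\label{eq:MaterialDer}
V^{\sigma(i)}=T_t\tilde V^i.
\end{gather}
\end{lemma}

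\begin{proof}
Over a given point, choose a jet as in Lemma~\ref{lem:Char}.
By continuity, the bijection between the characteristic directions is the same at all nearby jets.
Hence the equations below can be split with respect to the tuple~$\psi_{\bar z}$,
which runs through an open subset of~$\mathbb C^m$.
Being real, the matrix~$\mathsf J$ sends real directions to real ones
and nonreal directions to nonreal ones.

Consider the nonreal directions first.
Since $\mathcal I$ interchanges them,
we can assume that $\mathsf J\p_{\bar z}$ is proportional to~$\p_{\bar{\tilde z}}$.
This means that $\D_{\bar z}T=\D_{\bar z}Z=0$, where $Z:=X+\ii Y$.
Splitting gives $T_{\bar z}=T_{\psi^j}=0$ and $Z_{\bar z}=Z_{\psi^j}=0$.
Thus, the real-valued function~$T$ depends only on~$t$,
and $Z=Z(t,z)$ is holomorphic in~$z$.
It follows that $T_t|Z_z|^2=\det\mathsf J\ne0$ and $\D_{\bar z}=\overline{Z_z}\,\D_{\bar{\tilde z}}$.

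As for the real directions, there is a permutation~$\sigma$ such that
$\mathsf JV^{\sigma(i)}$ is proportional to~$\tilde V^i$.
The $\tilde t$-components of these vectors show that the multiplier is~$T_t$,
and their $\tilde z$-components give
\begin{gather}\label{eq:Velocity}
Z_t+2\ii Z_z\psi^{\sigma(i)}_{\bar z}=2\ii T_t\,\frac{\D_{\bar z}\Psi^i}{\overline{Z_z}}.
\end{gather}
This equation splits into
\begin{gather}\label{eq:Psi}
\Psi^i_{\psi^{\sigma(i)}}=\frac{|Z_z|^2}{T_t},\qquad
\Psi^i_{\psi^j}=0,\ \ j\ne\sigma(i),\qquad
\Psi^i_{\bar z}=\frac{\overline{Z_z}Z_t}{2\ii T_t}.
\end{gather}
Cross-differentiating the first and the last equations, we get $Z_z\overline{Z_{zz}}=0$,
and so $Z=\gamma(t)z+\delta(t)$.
The last equation now implies $\Psi^i_{z\bar z}=|\gamma|^2\omega/(2T_t)$, and hence $\omega$ is real.
The expression for~$\tilde\psi^i$ in~\eqref{eq:Form} solves the system~\eqref{eq:Psi},
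and this system determines a real-valued function~$\Psi^i$ up to a summand depending on~$t$.

Finally, any transformation~\eqref{eq:Form} satisfies~\eqref{eq:Psi} and thus~\eqref{eq:Velocity}.
Hence $\mathsf JV^{\sigma(i)}=T_t\tilde V^i$ at all jets,
which, by the chain rule, is the operator identity~\eqref{eq:MaterialDer}.
\end{proof}

So far, the parameters~$\theta$ and~$\tilde\theta$ have played no role.
They enter when we compare the potential vorticities.
For a transformation~\eqref{eq:Form}, we have $\tilde\triangle=|\gamma|^{-2}\triangle$,
and the matrix~$\tilde{\mathsf F}$ annihilates the summands of~$\tilde\psi$ that are common to all the layers.
Therefore,
\begin{gather}\label{eq:r}
\begin{split}
\tilde q^i={}&\frac{q^{\sigma(i)}}{T_t}+r^i,\quad\mbox{where}\\
r^i:={}&\frac1{T_t}\sum_j\big(|\gamma|^2\tilde f_{ij}-f_{\sigma(i)\sigma(j)}\big)\psi^{\sigma(j)}
+\Imag\Big(\Big(\tilde\beta\gamma-\frac\beta{T_t}\Big)z\Big)\\
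&+\frac{2\omega}{T_t}+\tilde\beta\Imag\delta+\sum_j\tilde f_{ij}g^j.
\end{split}
\end{gather}
Note that $r^i$ is a function of $(t,x,y,\psi)$ only.

\begin{lemma}\label{lem:Vorticity}
A transformation~\eqref{eq:Form} maps $\mathcal M_\theta$ to~$\mathcal M_{\tilde\theta}$
if and only if $T_t$, $r^1$, \dots, $r^m$ are constants.
\end{lemma}

\begin{proof}
In view of~\eqref{eq:MaterialDer} and~\eqref{eq:r},
\[
T_t\tilde V^i\tilde q^i-\frac1{T_t}V^{\sigma(i)}q^{\sigma(i)}
=-\frac{T_{tt}}{T_t^{\,2}}q^{\sigma(i)}+V^{\sigma(i)}r^i.
\]
The right-hand side contains no third derivatives,
and any second-order jet extends to a jet satisfying~$\mathcal M_\theta$.
Hence the transformation maps $\mathcal M_\theta$ to~$\mathcal M_{\tilde\theta}$
if and only if the right-hand side vanishes identically for each~$i$.
The coefficients of $\psi^{\sigma(i)}_{xx}$ and~$\psi^j_t$ give $T_{tt}=0$ and $r^i_{\psi^j}=0$.
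What remains is $r^i_t-\psi^{\sigma(i)}_yr^i_x+\psi^{\sigma(i)}_xr^i_y=0$,
i.e., $r^i_t=r^i_x=r^i_y=0$.
\end{proof}

\begin{theorem}\label{thm:Groupoid}
A point transformation maps a system~$\mathcal M_\theta$ from the class~$\mathcal M$
to a system~$\mathcal M_{\tilde\theta}$ from this class if and only if it has the form
\begin{gather}\label{eq:Groupoid}
\begin{split}
&\tilde t=T^1t+T^0,\quad
\tilde x=X^1x+h(t),\quad
\tilde y=\varepsilon X^1y+Y^0,\\
&\tilde\psi^i=\varepsilon\frac{X^1}{T^1}\big(X^1\psi^{\sigma(i)}-h_t(t)y\big)+g(t)+C^i,
\end{split}
\end{gather}
and the parameters of the two systems are related by
\begin{gather}\label{eq:Params}
\tilde f_{ij}=\frac{f_{\sigma(i)\sigma(j)}}{(X^1)^2},\quad
\tilde\beta=\frac\beta{T^1X^1}.
\end{gather}
In these formulas, $\varepsilon=\pm1$,
$T^1$, $T^0$, $X^1$, $Y^0$ and~$C^i$ are real constants with $T^1X^1\ne0$,
$h$ and~$g$ are smooth real-valued functions,
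and $\sigma$ is either the identity or the reversal $i\mapsto m+1-i$.
\end{theorem}

\begin{proof}
Composing with~$\mathcal I$ preserves the form~\eqref{eq:Groupoid} and changes the sign of~$\varepsilon$.
By Lemmas~\ref{lem:Form} and~\ref{lem:Vorticity}, it thus suffices to find
the transformations~\eqref{eq:Form} with $T=T^1t+T^0$ and constant~$r^i$.
We read the conditions for this off from~\eqref{eq:r}.

The functions~$r^i$ do not depend on~$(x,y)$ if and only if $\gamma=\beta/(\tilde\beta T^1)$.
Then $\gamma$ is a nonzero real constant, which we denote by~$X^1$, and $\omega=0$.

They do not depend on~$\psi$ if and only if $(X^1)^2\tilde f_{ij}=f_{\sigma(i)\sigma(j)}$.
An off-diagonal entry of a coupling matrix is nonzero precisely when its indices differ by one.
Hence $\sigma$ sends neighboring layers to neighboring ones,
and so it is the identity or the reversal.

Write $\delta=h+\ii k$ with real-valued $h$ and~$k$.
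The functions~$r^i$ then do not depend on~$t$ if and only if
\begin{gather}\label{eq:Gauge}
\tilde{\mathsf F}(g^1_t,\dots,g^m_t)^{\mathsf T}+\tilde\beta k_t\one=0.
\end{gather}
Since $\one\notin\im\tilde{\mathsf F}$ and $\ker\tilde{\mathsf F}=\langle\one\rangle$,
this means that $k=Y^0$ and $g^i=g(t)+C^i$.
With these values, \eqref{eq:Form} becomes~\eqref{eq:Groupoid} with $\varepsilon=1$.
\end{proof}

The formulas~\eqref{eq:Groupoid} do not involve~$\theta$, and they determine the map~\eqref{eq:Params}.
This map preserves the class~$\mathcal M$,
and it preserves the positivity of the parameters exactly when $T^1X^1>0$.
This gives the following assertion.

\begin{corollary}
The transformations~\eqref{eq:Groupoid}--\eqref{eq:Params} form
the usual equivalence pseudogroup of the class~$\mathcal M$.
They induce the entire equivalence groupoid, i.e., this class is normalized.
The same is true for the physical subclass under the restriction $T^1X^1>0$.
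\end{corollary}

\section{Point symmetry pseudogroup and Lie invariance algebra}\label{sec:Symmetries}

We call the matrix~$\mathsf F$ \emph{mirror-symmetric} if $f_{ij}=f_{m+1-i,m+1-j}$ for all $i$ and~$j$.

\begin{theorem}\label{thm:Group}
The point symmetries of a system from the class~$\mathcal M$ are precisely the transformations
\begin{gather*}
\tilde t=\varepsilon_1t+T^0,\quad
\tilde x=\varepsilon_1x+h(t),\quad
\tilde y=\varepsilon_2y+Y^0,\\
\tilde\psi^i=\varepsilon_2\psi^{\sigma(i)}-\varepsilon_1\varepsilon_2h_t(t)y+g(t)+C^i
\end{gather*}
with $\varepsilon_1,\varepsilon_2=\pm1$, real constants $T^0$, $Y^0$ and~$C^i$
and smooth functions $h$ and~$g$.
The permutation~$\sigma$ is the identity unless $\mathsf F$ is mirror-symmetric,
in which case it can also be the reversal.
\end{theorem}

\begin{proof}
Set $\tilde\theta=\theta$ in Theorem~\ref{thm:Groupoid}.
Summing the absolute values in the first relation of~\eqref{eq:Params} over $i$ and~$j$,
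we get $(X^1)^2=1$, and so $f_{ij}=f_{\sigma(i)\sigma(j)}$.
The second relation gives $T^1=X^1$.
It remains to denote $\varepsilon_1:=X^1$ and $\varepsilon_2:=\varepsilon X^1$.
\end{proof}

\begin{theorem}\label{thm:Algebra}
For every system from the class~$\mathcal M$, the vector fields
\begin{gather}\label{eq:Algebra}
\p_t,\quad \p_y,\quad
\chi(t)\p_x-\chi_t(t)y\sum_j\p_{\psi^j},\quad
\p_{\psi^1},\ \dots,\ \p_{\psi^m},\quad
\kappa(t)\sum_j\p_{\psi^j},
\end{gather}
with $\chi$ and~$\kappa$ ranging over the smooth functions of~$t$,
span its maximal Lie invariance algebra.
\end{theorem}

\begin{proof}
We identify vector fields with their component tuples $(\tau,\xi^1,\xi^2,\eta^1,\dots,\eta^m)$.
The flow of each vector field~$Q$ listed in~\eqref{eq:Algebra} is ${\rm id}+sQ$,
which is a symmetry by Theorem~\ref{thm:Group}.

Conversely, let the local flow~$\Phi_s$ of a vector field~$Q$ consist of symmetries.
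By continuity in~$s$, they have $\varepsilon_1=\varepsilon_2=1$ and $\sigma={\rm id}$.
Then Theorem~\ref{thm:Group} says that $\Phi_s-{\rm id}$ belongs to the span of~\eqref{eq:Algebra}.
Locally, this span is the solution space of the linear system
\[
{\rm d}\tau={\rm d}\xi^2=0,\quad
\xi^1_x=\xi^1_y=\xi^1_{\psi^j}=0,\quad
\eta^i_x=\eta^i_{\psi^j}=0,\quad
\eta^i_y=-\xi^1_t,\quad
\eta^i_t=\eta^j_t.
\]
Differentiating with respect to~$s$ at $s=0$, we see that $Q$ solves this system as well.
\end{proof}

\begin{remark}
For a mirror-symmetric matrix~$\mathsf F$,
the substitution $\tilde\psi^i=\psi^{m+1-i}$ just reverses the order of the equations~\eqref{eq:Model}.
This case is physical and occurs for every~$m$,
e.g., for layers of equal thickness with equal density jumps,
where all the coefficients $f_{i,i+1}$ and~$f_{i+1,i}$ coincide.
There are then three independent discrete symmetries rather than two,
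in agreement with \cite[Theorem~1]{bihl2011a} for $m=2$.
In the proof of \cite[Theorem~12]{kova2026a}, the reversal is lost
when the matrix $\Psi_\psi$ is concluded to be diagonal
by collecting the coefficients of the derivatives~$\psi^j_{txx}$,
which are not free on the solutions of the system.
\end{remark}

\begin{remark}\label{rem:Degenerate}
It is noted in \cite[Section~2.1]{kova2026a} that, in computing symmetries,
the parameters may be assumed nonzero instead of positive.
This is true exactly under the condition~\eqref{eq:Nondeg},
which we used only to solve~\eqref{eq:Gauge}.
If $\tilde{\mathsf F}b=\one$ for some $b\in\mathbb R^m$,
then the general solution of~\eqref{eq:Gauge} is
$g^i=g(t)+C^i-\tilde\beta k(t)b^i$ with an arbitrary function~$k$.
In particular, a system~\eqref{eq:Model} with $\mathsf Fb=\one$ has the additional symmetries
\[
\tilde t=t,\quad \tilde x=x,\quad \tilde y=y+k(t),\quad
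\tilde\psi=\psi+k_t(t)x\one-\beta k(t)b.
\]
The simplest example is given by $m=2$ and $f_{21}=-f_{12}$.
\end{remark}

\section{Conclusion}\label{sec:Conclusion}

We have derived the equivalence groupoid, the point-symmetry pseudogroup
and the Lie invariance algebra of the model~\eqref{eq:Model}
from the fact that point transformations permute its $m+2$ characteristic directions.
Third derivatives entered only through the leading term~\eqref{eq:ChainRule} of the chain rule.
After that, it sufficed to integrate the first-order system~\eqref{eq:Psi}
and to require that the explicit functions~$r^i$ in~\eqref{eq:r} be constant.
The number of layers has no effect on the length of this computation.

Lemmas~\ref{lem:Char}--\ref{lem:Vorticity} use no property of the parameters
except that the coupling matrices have zero row sums.
They therefore apply without change to the $f$-plane model ($\beta=0$)
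and to couplings between distant layers.
They also hold for $m=1$ and $\mathsf F=0$,
where they give back the point symmetry group of the barotropic vorticity equation~\cite{bihl2011b}.

We have not revisited the subalgebras, reductions and exact solutions found in~\cite{kova2026a}.
For mirror-symmetric stratifications, the reversal of layers acts on them
and should be taken into account when deciding which of them are equivalent.

\end{document}
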